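\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{openproblem*}{Open Problem}

\newcommand{\Arr}{\textsc{Arrival}}
\newcommand{\cls}[1]{\textsf{#1}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ser}{\mathbin{\triangleright}}
\newcommand{\fb}{\mathbin{\circlearrowleft}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Edge Swapping in Switch Graphs: ARRIVAL is P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{switch graph} is a directed graph in which every vertex uses its two outgoing edges in turn. The \Arr\ problem asks which of two destinations a token reaches in such a graph. Fan and Kim recently gave a polynomial-time algorithm. Hardness, however, has been known only for the subclasses \cls{NL}, \cls{PL} and \cls{CC} of \cls{P}.

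We prove that \Arr\ is \cls{P}-hard under logspace reductions, and hence \cls{P}-complete. The proof adapts source-sink equivalency from financial networks, and its main gadget resembles a debt swap. Exchanging the targets of two equally frequent edges leaves all long-run rates unchanged, but it lets the graph read one binary digit of a visit count. In this way a whole computation can be stored in the number of visits to one vertex.

Hardness holds for planar graphs in which a single vertex lies on every directed cycle. By a second reduction, it also holds for grids with two rows, which have treewidth two. Both restrictions are tight in the sense that acyclic graphs and graphs of treewidth one can be handled in logarithmic space.

When vertices may follow periodic orders of length up to four, the problem is \cls{P}-complete even on a path.
\end{abstract}

\section{Introduction}

Many processes on networks distribute indivisible items by a round-robin rule. Examples are load balancing schemes and rotor walks, the deterministic counterparts of random walks. The local rules are very simple, but the process can run for an exponential number of steps. A basic question is how hard it is to predict the outcome.

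The standard form of this question is the \Arr\ problem of Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl~\cite{DGKMW}. One token moves through a directed graph, each vertex alternates between two outgoing edges, and we must decide where the token ends. For a decade, \Arr\ was a prominent problem in $\cls{NP}\cap\cls{coNP}$ with no known polynomial-time algorithm. Such an algorithm has now been given by Fan and Kim~\cite{FK}.

The lower bounds do not match. Fearnley, Gairing, Mnich and Savani~\cite{FGMS} proved \cls{NL}-hardness. They obtained \cls{P}-hardness only for a succinct model with exponentially long switching orders, and left the explicit problem open. Manuell~\cite{Man} improved the bound to hardness for \cls{PL} and for the comparator circuit class \cls{CC}. There is a natural obstacle to going further. A switch cannot duplicate a token, so one extra token at the input of a gadget yields exactly one extra token at its outputs. This rules out the usual gadgets for fan-out. Using very many tokens per signal does not obviously help, because the output counts of a gadget stay within a polynomial additive error of the expected counts for a random walk~\cite{HP}.

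In this paper, we close the gap by showing that \Arr\ is \cls{P}-hard. We use an idea from the analysis of financial networks by Froese, Hoefer and Wilhelmi~\cite{FHW}, who build on Papp and Wattenhofer~\cite{PW}. It is \emph{source-sink equivalency}: a bank is cut into a source and a sink, and the rest of the network is studied as a monotone map between them. Our main gadget resembles the \emph{debt swap} studied in these works: two edges of equal weight exchange their targets, which preserves the nominal claims of every bank but can change the actual payments. Both notions have analogues here, since a switch acts like a bank that divides $x$ coins by the monotone rule $(\lceil x/2\rceil,\lfloor x/2\rfloor)$.

\paragraph{Contribution and Techniques}
Section~\ref{sec:model} introduces the model. In Section~\ref{sec:char} we cut the origin into a source and a sink. The walk then falls apart into numbered rounds, and the rest of the graph becomes a \emph{filter} that accepts some rounds and rejects the others. We describe a filter by the function that lists the numbers of the accepted rounds. These functions compose in the direction opposite to the movement of the token, and they are expanding, so they have room to copy information. Our key result (Theorem~\ref{thm:swap}) determines the effect of one swap. It yields a filter that appends to a number the outcome of a test on its binary digits.

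In Section~\ref{sec:fvs} we use these tests to evaluate a circuit. The number of the first accepted round holds the values of all gates, and a race between two filters reveals the output. All directed cycles pass through the origin. More generally, the sequence of destinations of successive tokens can spell out the truth table of any circuit.

In Section~\ref{sec:width} we minimize the width of the graph instead. By feeding rejected tokens back, a grid with two rows can multiply and divide a number by 2 and by 3. We show that these operations suffice to evaluate a circuit without any branching: the program writes binary digits and reads ternary ones.

Table~\ref{tab:summary} lists the results. They imply that \Arr\ lies neither in \cls{NC} nor in \cls{CC}, unless the respective class equals \cls{P}. None of the hardness proofs depends on the preprint~\cite{FK}, which we cite only for membership in \cls{P}.

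\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c}
Restriction & Logarithmic space & \cls{P}-hard\\\hline\hline
Feedback vertex set & size 0 (immediate) & size 1, planar (Cor.~\ref{cor:fvs})\\\hline
Treewidth & 1 (Prop.~\ref{prop:forest}) & 2, grid with two rows (Thm.~\ref{thm:two})\\\hline
Period, on a path & 2 (Prop.~\ref{prop:forest}) & at most 4 (Cor.~\ref{cor:path})
\end{tabular}
\caption{Complexity of \Arr\ on restricted graphs.}\label{tab:summary}
\end{table}

\paragraph{Related Work}
The closest results are the lower bounds in~\cite{FGMS,Man}. Manuell's proof goes through Aaronson's analysis of the Digi-Comp~II~\cite{Aar}, an acyclic switch graph traversed by many tokens. Circuits without fan-out and the class \cls{CC} were studied by Mayr and Subramanian~\cite{MS}. Webster~\cite{Web} proved \cls{P}-hardness for a recursive generalization of \Arr.

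On the algorithmic side, G\"artner, Haslebacher and Hoang~\cite{GHH} gave a subexponential algorithm, and a polynomial-time algorithm for graphs with a feedback vertex set of constant size. Haslebacher~\cite{Has} obtained quasi-polynomial time for bounded treewidth. Both papers already cut vertices into sources and sinks, for the purpose of upper bounds. Auger, Coucheney and Duhaz\'e~\cite{ACD} solved the problem in polynomial time on tree-like multigraphs with general switching orders. What we call the value of a filter is essentially their return flow. Sequences of destinations were studied by Giacaglia et al.~\cite{GLPZ}.

Some of our ingredients are classical. Binary counters made of switches appear in~\cite{DGKMW}. Storing a circuit evaluation in the digits of one integer is familiar from the iterated mod problem of Karloff and Ruzzo~\cite{KR}. Computing on one register by multiplication and division with small constants goes back to Minsky~\cite{Min}. His machines branch on divisibility, whereas our programs are fixed sequences of monotone maps.

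\section{Model and Preliminaries}\label{sec:model}

Visits, tokens and digit positions are numbered from 0, and position 0 is the least significant one. We write $[\mathcal E]$ for 1 if the statement $\mathcal E$ holds and for 0 otherwise.

\paragraph{Switch Graphs}
A \emph{switch graph} is a finite directed multigraph in which every vertex $v$ is either a \emph{sink} without outgoing edges, or has two ordered outgoing edges with targets $s_0(v)$ and $s_1(v)$. On visit number $j$ to $v$, the token moves to $s_{j \bmod 2}(v)$. We call $v$ a \emph{wire} if $s_0(v)=s_1(v)$, and a \emph{switch} otherwise.

We assume that every vertex has a path to a sink. Then every token reaches a sink, since the set of vertices that are visited infinitely often is closed under taking successors. When we use several tokens, each is released after its predecessor has reached a sink, and the switches are not reset.

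An instance of \Arr\ is a switch graph with an origin $o$ and two sinks $d_0,d_1$. The question is whether a token released at $o$ ends in $d_1$. (The version in~\cite{DGKMW}, with one destination and possibly infinite runs, is obtained by giving $d_0$ two loops.) If tokens are released at $o$ forever, the indices of their destinations form the \emph{hitting sequence}.

Planarity and treewidth refer to the \emph{underlying graph}, in which directions, multiplicities and loops are ignored. A \emph{feedback vertex set} is a set of vertices that meets every directed cycle.

\paragraph{Circuits}
A circuit has $m\ge0$ inputs and gates $0,\dots,n-1$. Each gate is either the constant 1 or the NAND of two arguments. The arguments are inputs or earlier gates and may coincide. Gate $n-1$ is the output. For $m=0$, deciding whether the output is 1 is \cls{P}-complete under logspace reductions~\cite{Lad,GHR}. All our reductions use logarithmic space.

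\paragraph{Filters and Swaps}
We build all instances from the following components.

\begin{definition}[Filter]
A \emph{filter} $F$ is a switch graph with an \emph{entrance} and two sinks $\acc$ and $\rej$, where $\acc$ is reachable from the entrance. Tokens $0,1,2,\dots$ are released at the entrance, and those that end in $\acc$ are \emph{accepted}. The \emph{selection function} $\phi_F(0)<\phi_F(1)<\cdots$ lists the accepted tokens. The \emph{counting function} $\kappa_F(x)$ is the number of accepted tokens among $0,\dots,x-1$. The \emph{value} of $F$ is $\val(F)=\phi_F(0)$.
\end{definition}

Every vertex reachable from the entrance is visited infinitely often, so $\phi_F$ is defined on all non-negative integers. We allow the \emph{trivial} filter, whose entrance is $\acc$ and whose value is 0.

\begin{example}\label{ex:residue}\rm
For $p\in\{2,3\}$ and $0\le c<p$ we construct a filter $R_{p,c}$ that accepts exactly the tokens $x\equiv c \pmod p$. The filter $R_{2,c}$ is a single switch $u$ with $s_c(u)=\acc$ and $s_{1-c}(u)=\rej$.

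The filter $R_{3,0}$ has an entrance $u$ with successors $(v,\rej)$ and a switch $v$ with successors $(\acc,u)$. Its first three tokens take the routes
\[
u,v,\acc;\qquad u,\rej;\qquad u,v,u,\rej .
\]
Both switches are then back in their initial state. Starting from the state reached after one or two tokens gives $R_{3,2}$ or $R_{3,1}$, respectively. In all cases,
\begin{equation}\label{eq:residue}
\phi_{R_{p,c}}(X)=pX+c \qquad\text{and}\qquad \kappa_{R_{p,\,p-1-c}}(X)=\Big\lfloor\frac{X+c}{p}\Big\rfloor .
\end{equation}
\end{example}

In a debt swap the two edges have the same weight. Here the role of the weight is played by the \emph{frequency} of an edge, its long-run number of traversals per released token.

\begin{definition}[Swap]
Let $(u_1,v_1)$ and $(u_2,v_2)$ be edges of a filter with the same frequency and four distinct endpoints. A \emph{swap} replaces them by $(u_1,v_2)$ and $(u_2,v_1)$. Each new edge takes the place of the old one in the order at its tail.
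\end{definition}

\section{Characterization}\label{sec:char}

We first describe how filters behave inside a larger graph, and then determine the effect of a swap. The three structural lemmas are elementary, and their proofs are given in Appendix~\ref{app:proofs}.

\subsection{Structural Properties}

A switch graph \emph{contains} a filter $F$ if it contains the non-sink vertices of $F$ with their ordered edges, except that the edges to $\acc$ and $\rej$ are redirected to vertices outside $F$. We require that all edges from outside into $F$ end at the entrance, and that tokens are released only at the entrance or outside $F$. A \emph{passage} begins when a token enters $F$ or is released at its entrance, and it ends when the token leaves $F$.

The next lemma is the analogue of source-sink equivalency in~\cite{FHW}; see also~\cite{GHH,Has}. It says that a returning token can be treated as a new token from an external source.

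\begin{lemma}[Source-Sink Equivalency]\label{lem:sse}
In a switch graph that contains $F$, passage number $x$ follows the same edges as token $x$ in the isolated filter $F$.
\end{lemma}

We combine filters in three ways. In each of them the constituent filters are disjoint.
\begin{itemize}
\item The \emph{series} filter $F\ser H$ has the entrance of $F$. Tokens accepted by $F$ go to the entrance of $H$. Tokens accepted by $H$ go to $\acc$, and tokens rejected by either filter go to $\rej$.
\item The \emph{feedback} filter $F\fb H$ has the entrance of $H$. Tokens accepted by $H$ go to $\acc$, and tokens rejected by $H$ go to the entrance of $F$. Tokens accepted by $F$ go to $\rej$, and tokens rejected by $F$ return to the entrance of $H$.
\item The \emph{race} of $H_0$ and $H_1$ is an instance of \Arr. It has a new origin $o$, and $s_\beta(o)$ is the entrance of $H_\beta$. Tokens accepted by $H_\beta$ go to $d_\beta$, and all rejected tokens return to $o$.
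\end{itemize}
In each case every vertex still has a path to a sink.

\begin{lemma}[Composition]\label{lem:comp}
The following hold.
\begin{enumerate}
\item[(1)] $\phi_{F\ser H}=\phi_F\circ\phi_H$. In particular, $\val(F\ser H)=\phi_F(\val(H))$.
\item[(2)] $\val(F\fb H)=\kappa_F(\val(H))$.
\item[(3)] In the race of $H_0$ and $H_1$, arrival number $X$ at $d_\beta$ occurs between visit number $2\phi_{H_\beta}(X)+\beta$ to $o$ and the next visit to $o$. In particular, the first token ends in $d_1$ if and only if $\val(H_1)<\val(H_0)$.
\end{enumerate}
\end{lemma}

Note the order in (1): the filter that the token meets last is applied first.

For $k\ge1$ and $0\le a<2^k$, a \emph{$(k,a)$-counter} is a directed path of switches $c_0,\dots,c_{k-1}$ that is entered at $c_0$. Let $a_j$ be the binary digit of $a$ in position $j$. Edge number $a_j$ of $c_j$ leads to $c_{j+1}$ if $j<k-1$, and it is the \emph{overflow edge} if $j=k-1$. The other edge of $c_j$ is a \emph{side edge}. Overflow and side edges leave the counter.

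\begin{lemma}[Counters]\label{lem:counter}
Token $y$ leaves a $(k,a)$-counter through the overflow edge if and only if $y\equiv a\pmod{2^k}$.
\end{lemma}

\subsection{The Effect of a Swap}

Let $0\le a\le b<2^k$. Consider a filter whose entrance sends the even tokens to a $(k,a)$-counter and the odd tokens to a $(k,b)$-counter. All edges that leave the first counter go to $\acc$, and all edges that leave the second go to $\rej$. This filter simply accepts the even tokens.

Both overflow edges have frequency $2^{-k-1}$. Let $S_{k,a,b}$ be the acyclic filter obtained by swapping them. It still accepts half of all tokens. However, between the use of the first overflow edge and the use of the second, it is one accepted token behind. This shifts the selection function on a whole interval.

\begin{theorem}\label{thm:swap}
Let $X\ge 0$ and $r=X\bmod 2^k$. Then
\[
\phi_{S_{k,a,b}}(X)=
\begin{cases}
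2X+2 & \text{if } a\le r<b,\\
2X+1 & \text{if } r=b,\\
2X & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Token $2y$ is token $y$ of the first counter, and token $2y+1$ is token $y$ of the second. By Lemma~\ref{lem:counter}, token $2y$ is accepted unless $y\equiv a \pmod{2^k}$, and token $2y+1$ is accepted exactly when $y\equiv b \pmod{2^k}$. The accepted set therefore has period $2^{k+1}$ and contains $2^k$ tokens per period. Hence $\phi(X+2^k)=\phi(X)+2^{k+1}$, and it suffices to consider $X=r<2^k$. In increasing order, the accepted tokens of the first period are
\[
\underbrace{0,\,2,\dots,2(a-1)}_{r<a},\quad
\underbrace{2(a+1),\dots,2b}_{a\le r<b},\quad
\underbrace{2b+1}_{r=b},\quad
\underbrace{2(b+1),\dots,2(2^k-1)}_{r>b},
\]
where some groups may be empty. This is the claimed formula.
\end{proof}

The exceptional case $r=b$ disappears if $X$ is even and $b$ is odd.

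\begin{corollary}[Tests]\label{cor:test}
For $0\le a\le b<2^k$, the acyclic filter $T_{k,a,b}=S_{k+1,\,2a,\,2b+1}\ser R_{2,0}$ has $O(k)$ vertices and selection function
\[
X\;\mapsto\;4X+2\,[\,a\le (X\bmod 2^k)\le b\,].
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:comp}\,(1), we must evaluate the selection function of $S_{k+1,2a,2b+1}$ at $2X$. With $r=X\bmod 2^k$ we have $2X\bmod 2^{k+1}=2r\neq 2b+1$. Moreover, $2a\le 2r<2b+1$ holds if and only if $a\le r\le b$. Now apply Theorem~\ref{thm:swap}.
\end{proof}

\begin{example}\rm
The filter $S_{2,2,3}$ accepts $0,2,6,7,8,10,14,15,\dots$, so $T_{1,1,1}$ accepts $0,6,8,14,\dots$. In binary, its selection function maps $00,01,10,11$ to $0000,0110,1000,1110$. The last digit of the argument now appears twice. This is the fan-out that we need. \hfill$\blacksquare$
\end{example}

\section{Graphs with One Feedback Vertex}\label{sec:fvs}

In an acyclic instance the token visits no vertex twice, so it suffices to follow the edges $s_0$. We now show that a single feedback vertex already allows arbitrary computation. For a circuit $C$ with $m$ inputs and an integer $X\ge0$, let $C(X)$ be the output of $C$ on the $m$ lowest binary digits of $X$.

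\begin{theorem}\label{thm:universal}
Given a circuit $C$ with $m$ inputs and $n$ gates, one can compute in logarithmic space an instance of \Arr\ with $O(n(n+m))$ vertices and hitting sequence
\[
C(0),\;1-C(0),\;C(1),\;1-C(1),\;C(2),\;1-C(2),\;\dots
\]
Every directed cycle contains the origin, and the underlying graph is a subgraph of a grid with five rows.
\end{theorem}

\begin{proof}
We apply a sequence of tests from Corollary~\ref{cor:test} to an integer $Y$, which initially equals $X$. Each test moves all binary digits of $Y$ up by two positions, writes its outcome to position 1, and writes 0 to position 0. The outcome of $T_{i+1,\,2^i,\,2^{i+1}-1}$ is the digit in position $i$, and the outcome of $T_{i+1,\,0,\,2^i-1}$ is its negation. The outcome of $T_{1,0,1}$ is always 1.

We process the gates in order and use three tests per gate, the last of which yields the value of the gate. Thus, after $t$ tests, input $i$ is in position $i+2t$, and an already processed gate $j$ is in position $2(t-3j-3)+1$. For a constant gate we apply $T_{1,0,1}$ three times. For a NAND gate with argument values $g$ and $g'$, the first two tests copy $g$ and $g'$ from their current positions. Then $Y\bmod 16=8g+2g'$, which is at most 9 unless $g=g'=1$. Hence the outcome of $T_{4,0,9}$ is the value of the gate.

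Let $Y(X)$ be the integer obtained after all $3n$ tests. It is strictly increasing in $X$, and its digit in position 1 is $C(X)$. Let $F_1,\dots,F_{3n}$ be the test filters in the order of application, and define
\[
H_0=T_{2,2,3}\ser F_{3n}\ser\cdots\ser F_1,\qquad
H_1=T_{2,0,1}\ser F_{3n}\ser\cdots\ser F_1,
\]
using disjoint copies. By Lemma~\ref{lem:comp}\,(1),
\[
\phi_{H_0}(X)=4Y(X)+2C(X),\qquad \phi_{H_1}(X)=4Y(X)+2-2C(X).
\]

Our instance is the race of $H_0$ and $H_1$. By Lemma~\ref{lem:comp}\,(3), the arrivals with number $X$ at $d_0$ and $d_1$ follow the visits to $o$ with numbers
\[
8Y(X)+4C(X)\qquad\text{and}\qquad 8Y(X)+5-4C(X),
\]
respectively. Both numbers are smaller than $8Y(X+1)$, so these two arrivals precede the two with number $X+1$. The arrival at $d_1$ comes first exactly when $C(X)=1$. This proves the claim on the hitting sequence. Both filters are acyclic, so every directed cycle contains $o$.

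For the embedding, number the rows $1,\dots,5$ from top to bottom. Place $o$ in row 3 of a middle column, and let the other four vertices of this column be wires that point towards $o$. In all other columns, rows 1 and 5 consist of wires that point towards the middle column. We place the tests of $H_1$ to the right of $o$, in the order in which a token meets them. A test whose counters have $k$ switches occupies $k+3$ columns, numbered $0,\dots,k+2$.
\begin{itemize}
\item In column 0, the entrance is in row 3. Its first successor is in row 2 and its second is in row 4. Both are wires that point right.
\item In columns $1,\dots,k$, the first counter runs along row 2 and the second along row 4. All side edges point down. Row 3 consists of wires that point right.
\item In column $k+1$, rows 2 and 4 hold wires that receive the overflow edges and point up. Row 3 holds a wire that points right.
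\item In column $k+2$, the switch of $R_{2,0}$ is in row 3. Its accepting edge points right, to the next test or to $d_1$. Its rejecting edge leads to a wire in row 4 that points down.
\end{itemize}
The side edges of the first counter and the overflow edge of the second lead to row 3 and on to $R_{2,0}$. All rejected tokens reach row 1 or row 5 and return to $o$. So the layout realizes $H_1$, and the added wires create no cycle that avoids $o$. The filter $H_0$ is placed to the left of $o$ in the mirrored way.

There are $O(n)$ tests, each of size $O(n+m)$. The binary digits of their parameters are determined directly by the positions given above, so the instance can be written in logarithmic space.
\end{proof}

For $m=0$, the first token ends in $d_1$ if and only if the output of $C$ is 1. This proves \cls{P}-hardness. Membership in \cls{P} is shown in~\cite{GHH} for graphs with a feedback vertex set of constant size, and in~\cite{FK} for all graphs.

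\begin{corollary}\label{cor:fvs}
\Arr\ is \cls{P}-complete. It remains \cls{P}-complete for subgraphs of grids with five rows that have a feedback vertex set of size one.
\end{corollary}

The hitting sequence in Theorem~\ref{thm:universal} equals $0,1,0,1,\dots$ exactly when $C$ is unsatisfiable. This gives a second consequence.

\begin{corollary}
For the same class of graphs, it is \cls{coNP}-hard to decide whether an instance has the hitting sequence $0,1,0,1,\dots$ of a single switch.
\end{corollary}

\section{Graphs of Small Width}\label{sec:width}

The filter $S_{k,a,b}$ needs two counters side by side. In this section we use feedback instead and obtain hardness with only two rows. We first prove hardness of an arithmetic problem and then translate it into a switch graph.

\subsection{Straight-Line Programs}

A \emph{program} is a finite sequence of instructions of the forms
\[
X\leftarrow pX+c\qquad\text{and}\qquad X\leftarrow\Big\lfloor\frac{X+c}{p}\Big\rfloor,\qquad\text{where } p\in\{2,3\} \text{ and } 0\le c<p .
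\]
Its \emph{result} is the final value of $X$ when we start with $X=0$. We call an integer \emph{smooth} if it has the form $2^i3^j$.

\begin{lemma}\label{lem:affine}
Let $M$ and $Q$ be smooth and $0\le c\le M+Q-2$. Then $X\mapsto\lfloor (MX+c)/Q\rfloor$ is computed by a program of length at most $\log_2(MQ)$.
\end{lemma}

\begin{proof}
Write $c=c_1+c_2$ with $0\le c_1<M$ and $0\le c_2<Q$. We compute $X\mapsto MX+c_1$ and then $X\mapsto\lfloor(X+c_2)/Q\rfloor$. If $M=pM'$ and $c_1=pc'+e$ with $0\le e<p$, then $c'<M'$ and
\[
MX+c_1=p(M'X+c')+e .
\]
If $Q=pQ'$ and $c_2=pc'+e$ with $0\le e<p$, then $c'<Q'$ and
\[
\Big\lfloor\frac{X+c_2}{Q}\Big\rfloor=\Big\lfloor\frac{\lfloor (X+e)/p\rfloor+c'}{Q'}\Big\rfloor .
\]
By induction, one instruction per prime factor of $M$ and $Q$ suffices.
\end{proof}

Scaling a number up and back down leaves a rounding error that depends on a residue. As with the swap, the linear parts cancel, and the error can be kept as a new digit.

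\begin{lemma}\label{lem:append}
Let $M$ and $Q$ be smooth with $M\ge 2Q$, and let $0\le c,\theta<Q$ be integers. Then
\[
X\;\mapsto\;2X+[\,((MX+c)\bmod Q)\le\theta\,]
\]
is computed by a program of length $O(\log M)$.
\end{lemma}

\begin{proof}
Let $c'=M+2(\theta-c)$, so that $0\le c'\le M+2Q-2$. By Lemma~\ref{lem:affine} we can compute first $Y=\lfloor(MX+c)/Q\rfloor$ and then $\lfloor(2QY+c')/M\rfloor$. With $\rho=(MX+c)\bmod Q$ we have $QY=MX+c-\rho$, and hence
\[
\frac{2QY+c'}{M}=2X+1+\frac{2(\theta-\rho)}{M}.
\]
Since $|2(\theta-\rho)|<2Q\le M$, the floor of this number is $2X+1$ if $\rho\le\theta$, and $2X$ otherwise.
\end{proof}

The condition $M\ge2Q$ excludes the choice $M=1$, so the lemma does not directly read a binary digit of $X$. It does read the ternary digits of $MX$ when $M$ is a large power of two. We use these ternary digits as memory, and we update them by appending suitable blocks of binary digits.

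\begin{theorem}\label{thm:program}
Given two programs, it is \cls{P}-hard to decide whether the first has a larger result than the second.
\end{theorem}

\begin{proof}
Consider a circuit without inputs, and let $g_0,\dots,g_{n-1}$ be the values of its gates. Let $\mu_{ji}\in\{0,1,2\}$ be the number of times gate $j$ is an argument of gate $i$. Define
\[
\ell=2n+1,\qquad M_j=2^{\ell(n-j)}\quad(0\le j\le n),\qquad D_j=\sum_{i}\mu_{ji}\,3^i\quad(0\le j<n).
\]
Since $M_{j+1}$ is coprime to 3, there is a unique integer $W_j$ with
\[
4^n\le W_j<4^n+3^n\qquad\text{and}\qquad M_{j+1}W_j\equiv D_j\pmod{3^n}.
\]
It has exactly $\ell$ binary digits. These numbers depend only on the connections of the circuit, and no gate has to be evaluated to find them. Our program will successively compute
\[
X_0=0,\qquad X_{j+1}=2^\ell X_j+g_jW_j .
\]

We first show how to read $g_j$ from $X_j$. We have $M_{j+1}X_{j+1}=M_jX_j+g_jM_{j+1}W_j$. By induction,
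\[
M_jX_j\;\equiv\;\sum_{h<j}g_hD_h\;=\;\sum_{i=0}^{n-1}\Big(\sum_{h<j}g_h\mu_{hi}\Big)3^i \pmod{3^n}.
\]
A gate has at most two arguments, so each inner sum is at most 2 and there are no carries. Hence the ternary digit of $M_jX_j$ in position $j$ is the number of true arguments of gate $j$. For both types of gates, $g_j=1$ if and only if this number is at most 1. Thus
\begin{equation}\label{eq:read}
g_j=[\,(M_jX_j\bmod 3^{j+1})\le 2\cdot3^j-1\,].
\end{equation}

To pass from $X_j$ to $X_{j+1}$, we go through the $\ell$ binary digits of $W_j$, starting with the most significant one. For each digit $w$ we append the digit $g_jw$ to $X$.

The leading digit of $W_j$ is 1, so we first have to append $g_j$. By~\eqref{eq:read}, this is done by Lemma~\ref{lem:append} with $M=M_j$, $Q=3^{j+1}$, $c=0$ and $\theta=2\cdot3^j-1$. The lemma applies because $M_j\ge2^\ell\ge2\cdot3^n$ for $j<n$.

Now suppose that $r\ge1$ digits of the block have been appended. If the next digit of $W_j$ is 0, we use $X\leftarrow2X$. Otherwise we have to append $g_j$ again. The last $r$ digits of $X$ are all 0 if $g_j=0$, and the first of them is 1 if $g_j=1$. Therefore
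\[
g_j=[\,X\not\equiv0 \!\!\pmod{2^r}\,]=[\,((3^{r+1}X+2^r-1)\bmod 2^r)\le 2^r-2\,].
\]
We apply Lemma~\ref{lem:append} with $M=3^{r+1}$, $Q=2^r$, $c=2^r-1$ and $\theta=2^r-2$.

The first program computes $X_n$ in this way. The second computes $X_{n-1}$ and doubles it $\ell$ times. The difference of the results is $g_{n-1}W_{n-1}$, which is positive exactly when the output of the circuit is 1.

Each gate takes $O(n^2)$ instructions, and all constants have $O(n^2)$ binary digits. Products of polynomially many binary integers, and division with remainder, are computable in uniform $\cls{TC}^0$ and hence in logarithmic space~\cite{HAB}. This covers
\[
W_j=4^n+\Big(\Big(D_j\cdot\big(\tfrac{3^n+1}{2}\big)^{\ell(n-j-1)}-4^n\Big)\bmod 3^n\Big).
\]
It also covers the constants of the instructions in Lemma~\ref{lem:affine}, each of which has the form $\lfloor c_i/q\rfloor\bmod p$ for a smooth $q$. So the reduction is a composition of a constant number of logspace computations.
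\end{proof}

\subsection{Grids with Two Rows and Paths}

\begin{theorem}\label{thm:two}
\Arr\ is \cls{P}-hard for instances whose underlying graph is a subgraph of a grid with two rows.
\end{theorem}

\begin{figure}[t]
\centering
\setlength{\arraycolsep}{2pt}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
$\begin{array}{ccc}\to&u&\to\\&\downarrow&\\\leftarrow&\bullet&\leftarrow\end{array}$ &
$\begin{array}{ccccc}\to&u&\rightleftarrows&v&\to\\&\downarrow&&&\\\leftarrow&\bullet&\leftarrow&\bullet&\leftarrow\end{array}$ &
$\begin{array}{ccc}\to&\bullet&\to\\&\uparrow&\\\leftarrow&u&\leftarrow\end{array}$ &
$\begin{array}{ccccc}\to&\bullet&\to&\bullet&\to\\&&&\uparrow&\\\leftarrow&v&\rightleftarrows&u&\leftarrow\end{array}$\\[22pt]
$2X+c$ & $3X+c$ & $\lfloor (X+c)/2\rfloor$ & $\lfloor (X+c)/3\rfloor$
\end{tabular}
\caption{The blocks for the four kinds of instructions. Dots are wires, and $u,v$ are the switches of Example~\ref{ex:residue}. The origin lies to the left and the destination to the right.}\label{fig:blocks}
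\end{figure}

\begin{proof}
We turn a program into a filter whose value is the result of the program. Start with the trivial filter $H$, which has value 0. For an instruction $X\leftarrow pX+c$, replace $H$ by $R_{p,c}\ser H$. For an instruction $X\leftarrow\lfloor(X+c)/p\rfloor$, replace $H$ by $R_{p,\,p-1-c}\fb H$. By~\eqref{eq:residue} and Lemma~\ref{lem:comp}\,(1) and (2), each replacement applies the instruction to $\val(H)$.

Let $H_0$ and $H_1$ be the filters for the first and the second program of Theorem~\ref{thm:program}. By Lemma~\ref{lem:comp}\,(3), the token in their race ends in $d_1$ exactly when the first result is larger.

For the embedding, put $o$ in the top row, above a wire that points to $o$. To the right of this column, place the blocks of Figure~\ref{fig:blocks} for the instructions of the second program, from last to first. The rightmost block is followed by a column with $d_1$ on top. Below $d_1$ is a wire that points left and is never visited.

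Consider a block, and let $H$ be the filter formed by everything to its right. Tokens enter $H$ along the top row, and tokens rejected by $H$ come back along the bottom row. In a multiplication block, the filter $R_{p,c}$ passes its accepted tokens to $H$, and its rejected tokens join those of $H$. This is the series filter. In a division block, tokens go directly to $H$, and those rejected by $H$ enter $R_{p,p-1-c}$ at $u$. They leave to the left if they are accepted there, and otherwise they return to $H$. This is the feedback filter. By induction, the blocks realize $H_1$. We place $H_0$ to the left of $o$ in the mirrored way.
\end{proof}

In the more general model of rotor walks, every vertex is given a word over its neighbors, which it follows cyclically. Here each instruction needs only a single vertex.

\begin{corollary}\label{cor:path}
Deciding at which end a rotor walk leaves a path is \cls{P}-complete, even if all words have length at most four.
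\end{corollary}

\begin{proof}
Membership in \cls{P} follows from the algorithm for tree-like multigraphs~\cite{ACD}. For hardness, let the origin alternate between its two sides. At every other vertex, write $\mathtt I$ for a move towards the origin and $\mathtt O$ for a move away from it.

Suppose that the part of the path beyond a vertex $v$ returns the token $X$ times and lets it reach the end on the next attempt. Then the number of times $v$ returns the token is the number of letters $\mathtt I$ that precede letter $\mathtt O$ number $X$ in the repeated word of $v$. For the word $\mathtt I^c\mathtt O\,\mathtt I^{p-c}$ this number is $pX+c$. For the word $\mathtt O^{p-c}\mathtt I\,\mathtt O^{c}$ it is the number of $j\ge0$ with $pj+p-c\le X$, which equals $\lfloor(X+c)/p\rfloor$. Both words have length $p+1\le4$. Thus each side of the path can realize one program of Theorem~\ref{thm:program}, and the origin compares the results as in Lemma~\ref{lem:comp}\,(3).
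\end{proof}

For ordinary switches the same recursion only adds constants. This shows that the treewidth in Theorem~\ref{thm:two} cannot be lowered unless $\cls{L}=\cls{P}$.

\begin{proposition}\label{prop:forest}
\Arr\ can be solved in logarithmic space if the underlying graph is a forest.
\end{proposition}

\begin{proof}
A vertex with a loop acts like a wire, so we may assume that there are no loops. In a forest, adjacent vertices of the same strongly connected component point to each other. Each vertex has at most two successors, so each component is a path, and only its end vertices have edges that leave it. The token enters a component at most once and finds it in its initial state. It suffices to compute the exit edge from the entry vertex $h$.

If the component is a single vertex, the exit is its first edge. If only one edge leaves the component, then that edge is the exit. Otherwise there is an exit at each end, and every vertex alternates between the two directions. In the notation of the previous proof, with $h$ as the origin, the word $\mathtt{IO}$ maps $X$ to $X+1$ and the word $\mathtt{OI}$ maps $X$ to $X$. So each side returns the token once for each of its vertices whose first edge points towards $h$. The token exits on the side with the smaller count, and on the side of $s_0(h)$ in case of a tie. All of this takes a constant number of pointers and counters.
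\end{proof}

The reduction in Theorem~\ref{thm:two} creates many disjoint cycles, so it does not subsume Corollary~\ref{cor:fvs}.

\begin{openproblem*}
Is \Arr\ \cls{P}-hard for graphs that have both treewidth two and a feedback vertex set of constant size?
\end{openproblem*}

\section{Conclusion}

We have shown that \Arr\ is \cls{P}-hard. Together with the algorithm of Fan and Kim, this determines its complexity. Hardness begins at one feedback vertex and at treewidth two. Conservation of tokens prevents a switch graph from copying a signal, but the digits of a visit count can be read as often as needed.

Our instances rely on runs of exponential length. It would be interesting to know the parallel complexity of predicting exponentially many tokens on undirected graphs, where each single run is short. Another question is whether Corollary~\ref{cor:path} holds for words of length three, where our construction no longer has two different bases at its disposal.

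\appendix
\section{Deferred Proofs for Section~\ref{sec:char}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sse}]
Only one token moves at a time, so passages do not overlap. The vertices of $F$ are visited only during passages. Suppose that, when passage $x$ begins, each non-sink vertex of $F$ has been left as often as in the isolated filter before token $x$. This is true for $x=0$. The passage and the token both start at the entrance, and every move is determined by these counts. They therefore use the same edges, and the counts agree again afterwards. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
We apply Lemma~\ref{lem:sse} to each constituent filter. For the trivial filter, we regard every arrival at its entrance as an accepted passage.

(1) Passage $y$ through $H$ is made by token $\phi_F(y)$. The accepted passages through $H$ are those with $y=\phi_H(X)$ for some $X$. Hence the accepted tokens are $\phi_F(\phi_H(X))$ for $X=0,1,\dots$, in increasing order.

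(2) Let $X=\val(H)$. Passages $0,\dots,X-1$ through $H$ are rejected, and passage $X$ is the first to reach $\acc$. Each of the $X$ rejected passages is followed by one passage through $F$, and no other passage through $F$ occurs before passage $X$ through $H$. Exactly $\kappa_F(X)$ of these passages through $F$ are accepted, and each of them ends the walk of one token in $\rej$. After the others, the same token re-enters $H$. So exactly $\kappa_F(X)$ tokens are rejected before the first one is accepted.

(3) Passage $y$ through $H_\beta$ directly follows visit number $2y+\beta$ to $o$. Arrival number $X$ at $d_\beta$ is the end of the passage with $y=\phi_{H_\beta}(X)$. The first token thus ends in $d_1$ if and only if $2\val(H_1)+1<2\val(H_0)$. For integers, this is equivalent to $\val(H_1)<\val(H_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
We show by induction on $j\le k$ that token $y$ avoids the side edges of $c_0,\dots,c_{j-1}$ if and only if $y\equiv a\pmod{2^j}$. This is clear for $j=0$. If it holds for some $j<k$, then the visitors of $c_j$ are exactly the tokens in this residue class, and such a token $y$ makes visit number $\lfloor y/2^j\rfloor$. It avoids the side edge of $c_j$ if and only if this number has parity $a_j$, that is, if and only if $y\equiv a\pmod{2^{j+1}}$. The case $j=k$ is the lemma.
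\end{proof}

\end{document}
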